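\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\dg}{^\circ}
\begin{document}

{\Large\bfseries Sharp estimates for finding the Birman-Series set}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Buser and Parlier showed that the midpoint of a simple geodesic arc of length $2\log(1/\varepsilon)+20$ is $\varepsilon$-close to a simple complete geodesic. We replace $20$ by $6$, and prove that the optimal constant tends to $\log(20/3)$ as $\varepsilon\to0$. We also show that in every genus $g$ some Birman-Series set is $e^{-cg}$-dense, and that none is $e^{-Cg}$-dense.

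\section{Introduction}

The simple complete geodesics of a hyperbolic surface $X$ fill out a closed set $\BS$, which Birman and Series \cite{BS} proved to be nowhere dense and of Hausdorff dimension $1$. Simplicity of a complete geodesic is an infinite condition, so one would like to locate $\BS$ using finite arcs.

Let $L(\varepsilon)$ be the infimum of the numbers $L$ such that, on every surface, the midpoint of every simple geodesic arc of length $L$ is within $\varepsilon$ of $\BS$. Buser and Parlier \cite{BP2} proved that $L(\varepsilon)\le 2\log(1/\varepsilon)+20$ for $\varepsilon<1/10$. We determine $L(\varepsilon)$ up to an error tending to zero.

\begin{theorem}\label{main}
For all $0<\varepsilon<1$ we have $L(\varepsilon)\le 2\log(1/\varepsilon)+6$. As $\varepsilon\to0$,
\[
L(\varepsilon)=2\log\frac1\varepsilon+\log\frac{20}{3}+o(1).
\]
\end{theorem}

Here $\log(20/3)=1.897\ldots$ The error term comes from a compactness argument, and we do not make it explicit.

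Now put $\gap(X)=\sup_p d(p,\BS)$, and let $K_g$ be the infimum of $\gap(X)$ over closed surfaces of genus $g$. The problem of estimating $K_g$ is raised in \cite{BP1}. It is shown there that $\gap(X)\ge e^{-Cg}$ with $C$ depending on a lower bound for the systole; over all of moduli space those estimates give $K_g\ge\exp(-Cg^5\log g)$. In the other direction, \cite{BP2} obtains $K_g=O(g^{-2/3})$ along a sequence of genera. We find the order of $\log K_g$.

\begin{theorem}\label{gap}
There are constants $c,C>0$ such that $e^{-Cg}\le K_g\le e^{-cg}$ for all $g\ge2$.
\end{theorem}

The upper bound combines Theorem \ref{main} with the following result.

\begin{theorem}\label{long}
For every $\mu>0$ there are $L_0,c>0$ such that, on any closed surface of genus $g$ with $\lambda_1\ge\mu$ and systole at least $L_0$, every point is the midpoint of a simple geodesic arc of length $cg$.
\end{theorem}

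To prove Theorem \ref{main} we extend the arc until it spans a pair of pants or a one-holed torus, as in \cite{LT,BP2}, and look for simple geodesics there. Two further ingredients lead to the sharp constant. A minimization in the manner of Ekeland \cite{Ek} makes both ends of the arc stop at the same time. Then we compute the endpoints of several competing geodesics exactly, which lets the errors at the two ends cancel. The extremal example uses gaps of the kind in McShane's identity \cite{Mc}.

The arcs in Theorem \ref{long} are far longer than the scale, roughly $\sqrt g$, at which typical geodesics stop being simple (see \cite{DS}). We steer both ends at once while maintaining an invariant that prevents them from being trapped, an idea borrowed from the Friedman--Pippenger method for embedding trees in expanders \cite{FP}. The lower bound in Theorem \ref{gap} refines the counting and thin-part arguments of \cite{BS,BP1}.

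\section{Preliminaries}

\subsection{Definitions and notations}

Surfaces are orientable, complete and of finite area. For a deck transformation $f\ne1$, let $f^+,f^-$ be its attracting and repelling fixed points, equal if $f$ is parabolic. If $f$ maps a closed arc of $\partial\Hyp$ into itself, then $f^+$ lies in that arc. We write $(\xi,\eta)$ for the geodesic with ideal endpoints $\xi,\eta$.

Fix a unit tangent vector of $\Hyp$ and a positive side of it. The \emph{offset} of $\zeta\in\partial\Hyp$ is $\tan(\omega/2)\in\mathbb R\cup\{\infty\}$, where $\omega$ is the signed angle from the vector to the ray towards $\zeta$. Moving the vector backwards along its geodesic by $t$ multiplies offsets by $e^{-t}$. Rotations act through the operation
\[
\tan s\oplus\tan t=\tan(s+t).
\]
We set
\[
M=\sqrt{20/3}=2.5819\ldots,\qquad h(z)=z\oplus\frac1{M+z}=z+\frac{1+z^2}{M}.
\]

\subsection{Setup}

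The first two lemmas are quantitative forms of the loop and angle tricks of \cite{BP2}.

\begin{lemma}\label{loop}
Lift a geodesic loop of length $l$ and interior angle $2\vartheta\in(0,\pi)$ to a segment, and let $f$ take its initial point to its endpoint. Measure offsets from the final tangent vector, positively on the side to which the next lift turns. With $c=\cot\vartheta$ and $j=e^{-l}$, the map $f$ acts by $F(z)=c\oplus jz$, and the offsets $a,b$ of $f^+,f^-$ satisfy
\[
c\le a\le b,\qquad ab=1/j,\qquad \arccot a+\arccot b=\vartheta .
\]
Moreover $a\le\cot(\vartheta/2)$, $ja\le1$, $\tan^2\vartheta\ge4j/(1-j)^2$, and the translation length of $f$ is at most $\log(b/a)$.
\end{lemma}

\begin{proof}
The formula for $F$ follows from the two rules for offsets. Its fixed points solve $cjz^2-(1-j)z+c=0$, and they are real because $f$ is not elliptic. At the smaller one, $F'(a)=(a+1/a)/(b+1/b)\in[a/b,1]$. All the assertions follow.
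\end{proof}

\begin{lemma}\label{corners}
Consider an $f$-periodic broken geodesic with two corners per period, whose turning angles have absolute values $\theta,\theta'$ with $\theta+\theta'<\pi$. At a corner, the ray to $f^+$ deviates from the incoming direction by at most $(\pi+\theta+\theta')/2$. If both corners turn to the same side, so does the ray.
\end{lemma}

\begin{proof}
For a geodesic loop, Lemma \ref{loop} says that the ray lies beyond the outgoing direction, and within $\pi/2$ of the mean of the incoming and outgoing directions. Straighten the path to a loop at the corner with angle $\theta$. The two directions there change by two angles of a triangle, whose sum is at most the exterior angle $\theta'$. So their mean is within $(\theta+\theta')/2$ of the original incoming direction. If both corners turn to the same side, straightening moves the outgoing direction further to that side.
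\end{proof}

The next lemma is standard. Its non-closed geodesics are obtained by spinning a simple arc around simple closed geodesics, or sending its ends up cusps.

\begin{lemma}\label{simple}
Let $Y$ be a pair of pants or a one-holed torus, and let $f,f'$ be a free basis of $\pi_1Y$.
\begin{enumerate}
\item If $Y$ is a pair of pants and $f,f'$ are peripheral, then the axis of $f$ (if any), $(f^+,f'^+)$ and $(f^+,f'(f^+))$ project to simple geodesics.
\item If $Y$ is a torus, then the axes of $f$ and $f'$ cross. The axis of $f$ and the four geodesics $(f^\pm,f'(f^\pm))$ project to simple geodesics.
\end{enumerate}
\end{lemma}

Finally, we record some elementary inequalities.

\begin{lemma}\label{num}
For $c\in[0,\infty]$, $k\in[0,1]$ and real $z$, put $D_F=z+c$ and $D_B=z-(c^{-1}\oplus kz)$.
\begin{enumerate}
\item If $-2.38\le z\le0$, then $D_F$ or $D_B$ lies in $[-M,M]$.
\item If $0\le z\le M$ and $D_B\notin[-M,M]$, then $\arctan c-\arctan kz<\arccot(M+z)$. In particular $c<h(z)$.
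\item For $z\ge0$, $z+h(z)>M$ implies $z>0.92$, and $2h(z)>M$ implies $z>0.7$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $D_F\notin[-M,M]$ then $c>M+|z|$. Since $-|z|\le c^{-1}\oplus kz\le c^{-1}$, we get $|D_B|\le|z|+1/(M+|z|)$. This is at most $M$ because $z^2\le M^2-1$. For (2), if $\arccot c+\arctan kz\le\arctan(M+z)$, then $-M\le D_B\le z$. Part (3) follows by evaluating the increasing function $h$.
\end{proof}

\section{Proof of the main result}

\subsection{A short description of the method}

For $w\in T^1X$, let $\pi(w)$ be its base point and $\gamma_w$ its geodesic. Let $\rho(w)\in(0,\infty]$ be the supremum of the $t$ for which $\gamma_w|_{[-t,t]}$ has no transverse self-intersection. The upper bounds in Theorem \ref{main} amount to inequalities
\begin{equation}\label{goal}
d(\pi(w),\BS)\le Ae^{-\rho(w)} .
\end{equation}
We first move a counterexample into good position. We then list simple geodesics that follow it, and show that one of them is too close.

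\begin{lemma}\label{ekeland}
Let $A\ge M$, and suppose \eqref{goal} fails for some $w_0$ with $\rho(w_0)\ge3$. Then it fails for a vector $w$ with $\rho(w_0)\le R:=\rho(w)<\infty$ such that
\begin{equation}\label{ek}
A\big(e^{-R}-e^{-\rho(w')}\big)\le d(\pi(w),\pi(w'))\quad\text{for all }w'.
\end{equation}
The geodesic $\gamma=\gamma_w$ is injective on $(-R,R)$, and both points $\gamma(\pm R)$ lie on $\gamma((-R,R))$.
\end{lemma}

\begin{proof}
Transverse intersections are stable, so $\rho$ is upper semicontinuous. Hence the proper function $d(\pi(w_0),\pi(w))+Ae^{-\rho(w)}$ attains its minimum at some $w$. The triangle inequality gives \eqref{ek} and the failure of \eqref{goal} at $w$. In particular $R<\infty$. A non-transverse coincidence in $(-R,R)$ would make $\gamma$ closed and simple, so $\gamma$ is injective there.

After reversing $\gamma$ if needed, we have a transverse intersection $\tilde\gamma(R)=\alpha\tilde\gamma(s)$ with $-R\le s<R$. Let $\theta$ be the interior angle of the resulting loop. Vary $w$ with normal Jacobi field $J$, counted positively on the side to which $\alpha\tilde\gamma$ turns. The intersection persists. Write $r$ for its larger parameter, initially $R$. Decomposing its velocity along each of the two geodesics, and comparing the rotations of their directions, gives
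\begin{equation}\label{var}
\dot r=-\frac{J(r)\cos\theta+J(s)}{\sin\theta},\qquad
\dot s=\frac{J(r)+J(s)\cos\theta}{\sin\theta},\qquad
\dot\theta=J'(r)-J'(s).
\end{equation}

Suppose that $\gamma(-R)\notin\gamma((-R,R))$. Then this is the only self-intersection on $[-R,R]$, so $\rho\ge r$ near $w$. By \eqref{ek}, $r$ has a local maximum under rotation about $\pi(w)$, for which $J=\sinh$. Thus $\cos\theta=-\sinh s/\sinh R$, and differentiating once more gives
\[
0\ge\ddot r=\sinh R\,(\cosh R-2\cosh s).
\]
As $R\ge3$, this implies $e^{|s|}\ge0.45\,e^R$.

If $s>0$, put $j=e^{s-R}\ge0.45$. Then $-\cos\theta\le j$, so $\tan^2(\theta/2)\le(1+j)/(1-j)$. Lemma \ref{loop} now gives $1-j^2\ge4j$, which is false.

If $s<0$, move $w$ sideways, with $J=\pm\cosh$. Then
\[
|\dot r|=\frac{\sinh(R+|s|)}{\sinh R\,\sin\theta}\ge e^{|s|}\ge0.45\,e^R .
\]
This contradicts \eqref{ek}, since $0.45A>1$.

So $\gamma(-R)\in\gamma((-R,R))$. The same then holds for $\gamma(R)=\gamma(s)$, even if $s=-R$.
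\end{proof}

\subsection{The candidate geodesics}

Take $\gamma$ as in Lemma \ref{ekeland}. There are $s_1,s_2\in(-R,R)$ and deck transformations $\alpha,\beta$ with
\[
\tilde\gamma(-R)=\beta\tilde\gamma(-s_1),\qquad \tilde\gamma(R)=\alpha\tilde\gamma(s_2).
\]
Let $\theta_1,\theta_2$ be the interior angles of the loops $\gamma([-R,-s_1])$ and $\gamma([s_2,R])$. Put
\[
\vartheta_i=\frac{\theta_i}2,\quad \tau_i=\frac1{c_i}=\tan\vartheta_i,\quad j_i=e^{s_i-R},\quad k_i=e^{-s_i-R},\quad \kappa=e^{-|s_1+s_2|}.
\]
Let $u(\zeta)$ and $v(\zeta)$ be the offsets of $\zeta$ from the outward tangent vectors at $\tilde\gamma(-R)$ and $\tilde\gamma(R)$, with signs as in Lemma \ref{loop}. Write $a_1,b_1$ and $a_2,b_2$ for the numbers which that lemma attaches to $\beta$ and $\alpha$. Set $\sigma=1$ if the two positive sides of $\tilde\gamma$ agree, and $\sigma=-1$ otherwise.

Taking $\tilde\gamma(t)=ie^t$, one finds $u(\zeta)v(\zeta)=\sigma e^{2R}$. One also finds that the distance $d$ from $\tilde\gamma(0)$ to a geodesic $(\xi,\eta)$ with offsets $u=u(\xi)$, $v=v(\eta)$ satisfies
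\begin{equation}\label{dist}
\sinh d=e^{-R}\,\frac{|u+\sigma v|}{|1-\sigma e^{-2R}uv|}.
\end{equation}
By Lemma \ref{loop},
\begin{equation}\label{rule}
v(\alpha\zeta)=c_2\oplus j_2v(\zeta)=-\big(\tau_2\oplus\sigma k_2u(\zeta)\big),
\end{equation}
and symmetrically for $u(\beta\zeta)$.

A regular neighborhood of $\gamma([-R,R])$ has Euler characteristic $-1$. Each boundary curve follows a broken geodesic with total turning at most $2\pi$, so by Gauss--Bonnet none bounds a disk in the complement. Thus $\alpha,\beta$ is a free basis for a subsurface $Y$ with embedded interior. Tracing the boundary gives three types.
\begin{itemize}
\item[$\mathsf Z$:] $\sigma=-1$, and $Y$ is a pair of pants with boundary $\alpha,\beta,\alpha\beta$.
\item[$\mathsf C$:] $\sigma=1$, $s_1+s_2\ge0$, and $Y$ is a pair of pants with boundary $\alpha,\beta,\alpha\beta^{-1}$. Here $k_2=\kappa j_1$.
\item[$\mathsf T$:] $\sigma=1$, $s_1+s_2\le0$, and $Y$ is a torus. Here $j_1=\kappa k_2$ and $j_2=\kappa k_1$.
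\end{itemize}
When $\sigma=1$ and $s_1+s_2=0$, the type is $\mathsf C$ exactly if $\theta_1+\theta_2<\pi$.

By Lemma \ref{simple}, the following geodesics are simple in the indicated types. Their offsets come from \eqref{rule}.
\[
\begin{array}{llll}
\text{name}&\text{geodesic}&\text{types}&\text{offsets }(u,v)\\ \hline
FF&(\beta^+,\alpha^+)&\mathsf Z,\mathsf C&(a_1,\ a_2)\\
BF&(\beta(\alpha^+),\alpha^+)&\text{all}&(-(\tau_1\oplus\sigma k_1a_2),\ a_2)\\
FB&(\beta^+,\alpha(\beta^+))&\text{all}&(a_1,\ -(\tau_2\oplus\sigma k_2a_1))\\
BB&((\beta\alpha)^+,(\alpha\beta)^+)&\mathsf Z,\mathsf T&u=-(\tau_1\oplus\sigma k_1v),\ \ v=-(\tau_2\oplus\sigma k_2u)\\
OO&\text{axis of }\alpha\beta^{-1}&\mathsf C&v=-(\tau_2\oplus\kappa(\tau_1\oplus(-e^{-2R}v))),\ u\text{ likewise}\\
FO&(\beta^+,(\alpha\beta^{-1})^+)&\mathsf C&(a_1,\ v_{OO})\\
GF&(\beta(\alpha^-),\alpha^+)&\mathsf T&(c_1\oplus\kappa a_2,\ a_2)\\
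GB&(\beta^-,\alpha(\beta^+))&\mathsf T&(b_1,\ v_{FB})
\end{array}
\]
For $BB$ and $OO$ we mean the attracting solutions. We use $OO$ only when $|uv|<e^{2R}$, so its endpoints are distinct.

Both $\alpha\beta$ and, in type $\mathsf C$, $\alpha\beta^{-1}$ are represented by closed paths in $\gamma([-R,R])$ with two corners, of turning angles $\theta_1,\theta_2$. So Lemma \ref{corners} gives, for $BB$ and $OO$,
\begin{equation}\label{small}
|u|,|v|\le\tan\big(45\dg+\tfrac12(\vartheta_1+\vartheta_2)\big)\qquad\text{if }\vartheta_1+\vartheta_2<90\dg .
\end{equation}
For $BB$ in type $\mathsf Z$ it also gives $u,v<0$ under this condition. In type $\mathsf T$ the axes of $\alpha$ and $\beta$ cross. Since $u(\alpha^-)=a_2/k_2$, this means
\begin{equation}\label{cross}
a_1<a_2/k_2<b_1 .
\end{equation}

\subsection{The explicit bound}

Every point is within $\frac12\log3<0.55$ of a maximal lamination, this being the inradius of an ideal triangle. So we may assume $\varepsilon<0.55$, and it suffices to prove \eqref{goal} with $A=e^3$ when $\rho\ge3.5$. Otherwise, take $\gamma$ from Lemma \ref{ekeland}. We find a candidate with $|u|+|v|\le17.6$.

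Suppose first that some $a_i>5$, say $a_2>5$, so that $\vartheta_2<22.7\dg$. If $\vartheta_1+\vartheta_2\le77\dg$, then $BB$ or $OO$ has $|u|,|v|<8.8$ by \eqref{small}. If not, $\vartheta_1>54.3\dg$ and $\arctan a_1<62.9\dg$. Then $FB$ has $|u|<2$ and $|v|<\tan85.6\dg<13.1$.

Now suppose $a_1,a_2\le5$. In a pair of pants, take $FF$. In a torus, the collar lemma \cite{Bu} shows that one of $\alpha,\beta$, say $\alpha$, has translation length at least $2\operatorname{arcsinh}1$. So $b_2/a_2>5.8$. The numbers $k_1a_2$ and $\kappa a_2$ are at most $5$ and have product $a_2/b_2$, so their arctangents add up to less than $80.7\dg$. For $BF$ and $GF$, the angles
\[
\vartheta_1+\arctan k_1a_2\qquad\text{and}\qquad 90\dg-\vartheta_1+\arctan\kappa a_2
\]
therefore add up to less than $170.7\dg$. One of these two candidates has $|u|<12.4$, and both have $v\le5$.

In every case \eqref{dist} gives $d\le17.6\,e^{-R}/(1-78e^{-7})<e^{3-R}$, a contradiction.

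\subsection{The case by case analysis}

We now prove that, for each $A>M$, \eqref{goal} holds on all surfaces once $\rho$ is large enough. This gives the upper bound in the asymptotic formula, since $2\log M=\log(20/3)$.

Suppose not. Then Lemma \ref{ekeland} gives a sequence of counterexamples with $R\to\infty$. Pass to a subsequence on which the type is constant and all parameters converge, possibly to infinity. We use the same letters for the limits.

Say that a candidate \emph{succeeds} if its offsets have finite limits with $|u+\sigma v|\le M$. By \eqref{dist}, every candidate \emph{fails}. We derive a contradiction in three cases, according to the limit of $s_1+s_2$.

We use the following observation for $BB$ and $OO$. If M\"obius maps converge, uniformly on bounded sets, to a finite constant, then their attracting fixed points converge to it.

\subsubsection{Case I: $s_1+s_2\to+\infty$}

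Here $k_1=k_2=\kappa=0$ and $Y$ is a pair of pants. The candidates $FF$, $BF$, $FB$, and $BB$ or $OO$ realize all finite pairs in $\{a_1,-\tau_1\}\times\{a_2,-\tau_2\}$.

Let $p_i\le p_i'$ be the numbers $a_i,\tau_i$ in increasing order. Since $2\arctan a_i+\arctan\tau_i\le\pi$, we have $2\arctan p_i+\arctan p_i'\le\pi$. Hence $p_i\le\sqrt3$, and $p_i'\le2p_i/(p_i^2-1)$ if $p_i>1$.

The candidate using $p_1$ and $p_2$ fails. So these enter $u+\sigma v$ with the same sign, and $p_1+p_2>M$. Say $p_1\ge p_2$. Then $M/2<p_1\le\sqrt3$, and the candidate using $p_1'$ and $p_2$ has
\[
|u+\sigma v|=p_1'-p_2<\frac{p_1(p_1^2+1)}{p_1^2-1}-M\le M .
\]
The last step holds because the fraction is decreasing on $[M/2,\sqrt3]$ and equals $2M$ at $M/2$. So this candidate succeeds.

\subsubsection{Case II: $s_1+s_2$ is bounded}

By symmetry assume $s_1\ge s_2$. Then $k_1=j_2=0$ and $a_2=c_2$. Write
\[
a=a_1,\quad b=b_1,\quad \tau=\tau_1,\quad c=c_2,\quad k=k_2,
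\]
and recall that $a\le\cot(\vartheta_1/2)=(1+\sqrt{1+\tau^2})/\tau$. Up to sign, the values of $u+\sigma v$ for $FF,FB$ are the numbers $D_F,D_B$ of Lemma \ref{num} with $z=\sigma a$. For $BF,BB$ they are $D_F,D_B$ with $z=-\sigma\tau$.

\medskip\noindent{\it Case II$(\mathsf Z)$.}
Lemma \ref{num}(1) with $z=-a$ gives $a>2.38$, hence $\tau<1.03$. The failure of $BB$ gives $c<h(\tau)<1.83$, and that of $BF$ gives $\tau+c>M$. So $\tau>0.92$, which implies $a<2.57$. Then $|a-c|\le M$, and $FF$ succeeds.

\medskip\noindent{\it Case II$(\mathsf C)$.}
Here $ka=\kappa j_1a_1\le\kappa$. We also have $c_1c_2\ge\kappa-o(1)$ along the sequence, for the following reason. The translates of $\tilde\gamma([-R,R])$ by $\beta^{-1}$ and $\alpha^{-1}$ leave the two ends of $\tilde\gamma([-s_1,s_2])$ on the same side, at angles $\pi-\theta_1$ and $\pi-\theta_2$, and they do not cross. If their extensions do not meet, then $c_1c_2\ge\kappa$. If they meet, they form a triangle of semiperimeter $S\ge2R$, and the half-angle formula gives $c_1c_2=\sinh(S-s_1-s_2)/\sinh S=\kappa-o(1)$.

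Since $BF$ fails, either $c$ is finite and $\tau>c+M$, or $c\ge\tau+M$.

In the first situation $a<1.46$, so the failure of $FF$ gives $c>1.1$. Also $ka\le\kappa\le c/\tau<c/(c+M)$. It follows that $1/c+ka<3/2$ and $ka/c<1/3$. So $0\le c^{-1}\oplus ka<9/4$, and $FB$ succeeds.

Now let $c\ge\tau+M$. If $\tau\ge1$, then $a\le1+\sqrt2$ and $0\le c^{-1}\oplus ka\le M^{-1}\oplus1<2.3$, so $FB$ succeeds. If $\tau<1$, the offsets of $OO$ tend to $-(\tau\oplus\kappa/c)$ and $-(c^{-1}\oplus\kappa\tau)$. Both lie in $[-h(\tau),0]$, and $h(\tau)<1.78$. The failure of $OO$ gives $\tau>0.7$ and $|v_{OO}|>0.8$. Then $a<3.18$, and $FO$ succeeds.

\medskip\noindent{\it Case II$(\mathsf T)$.}
Lemma \ref{num}(1) with $z=-\tau$ gives $\tau>2.38$, hence $a<1.51$. By \eqref{cross} we have $ka\le c$ and $\kappa ac\le1$. Put
\[
\delta=\arctan c-\arctan ka\ge0,\qquad\text{so that } v_{FB}=-\cot\delta .
\]
The failure of $FB$ gives $\delta<\arccot(M+a)$ and $c<h(a)<2.8$. The failure of $BF$ then gives $\tau>c+M$.

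The first offset of $GF$ is $u_*=\tau^{-1}\oplus\kappa c\le h(c)$, and failure means $u_*+c>M$. Hence $c>0.92$, $\tau>3.5$ and $\vartheta_1>74\dg$.

Next, $a=\tau^{-1}\oplus\kappa ka$. Since $\kappa\cdot c\cdot ka\le1$, the subtraction formula for the tangent gives
\[
\arctan u_*-\arctan a=\arctan\kappa c-\arctan\kappa ka\le\delta .
\]
Thus $\arctan u_*$ and $\arctan c$ are both at most $\arctan a+\delta$, and so
\begin{equation}\label{ad}
\arctan a+\delta>\arctan(M/2)>52.2\dg .
\end{equation}
In particular $2h(a)>M$, so $a>0.7$. From $\arccot a+\arccot b=\vartheta_1>74\dg$ we get $b<3$. The failure of $GB$ now forces $\cot\delta>M+b$. If $b\ge2.25$, then $\delta<11.7\dg$, and \eqref{ad} gives $\vartheta_1<49.5\dg+24\dg$, a contradiction. Therefore
\[
0.7<a\le b<2.25 .
\]

We finish by twisting about $\beta$. On each surface of the sequence let $F(z)=c_1\oplus j_1z$ and $z_n=F^n(\infty)$, with $z_0=-\infty$. Then $z_1=-\tau_1$, and $z_n$ increases to $a_1$. The angles
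\[
V_n=-\vartheta_2-\arctan k_2z_n
\]
start positive and end negative, and they decrease in steps of at most $90\dg$. The bound on the step is clear unless $z_n<0<z_{n+1}$, and then it follows from $|z_n|\le\tau_1$ and $z_{n+1}\le F(0)=1/\tau_1$. As $3.28\cdot0.33>1$, some $n$ has $-3.28\le\tan V_n\le0.33$.

The element $\alpha\beta^n$ acts by $v\mapsto-(\tau_2\oplus k_2F^n(e^{2R}/v))$. In the coordinate $1/(z-b_1)$ the map $F$ is an affine contraction. Moreover $b_1$ is bounded, and $k_2\ge j_1=1/(a_1b_1)$ is bounded below. So the image of $[-4,4]$ is within $o(1)$ of $\tan V_n$, uniformly in our choice of $n$. Hence $(\alpha\beta^n)^+$ has offset $v=\tan V_n+o(1)$.

By Lemma \ref{simple}, the axis of $\alpha\beta^n$ is simple and crosses the axis of $\beta$. So its other endpoint has $u\in(a_1,b_1)$. In the limit $|u+v|\le2.58<M$, and this geodesic succeeds.

\subsubsection{Case III: $s_1+s_2\to-\infty$}

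Here $j_1=j_2=\kappa=0$ and $a_i=c_i$. By symmetry assume $\vartheta_1\le\vartheta_2$ along the sequence. We apply Lemma \ref{num} with the two ends exchanged, so that $c=c_1$, $k=k_1$ and $z=\sigma c_2$.

\medskip\noindent{\it Case III$(\mathsf Z)$.}
The failure of $FF$ and $BF$ gives $c_2>2.38$, so $\vartheta_1,\vartheta_2<22.8\dg$. By \eqref{small}, $BB$ has $u,v\in[-2.5,0]$. As $\sigma=-1$, it succeeds.

\medskip\noindent{\it Case III$(\mathsf T)$.}
Near $w$, the function $\rho$ is at least the smaller of the two hitting times. Apply \eqref{ek} and \eqref{var} with $J(t)=-d_1e^{-t-R}-d_2e^{t-R}$, where $d_1,d_2\ge0$. In the limit,
\begin{equation}\label{E}
\min\left\{\frac{d_1\cos\theta_1+k_1d_2}{\sin\theta_1},\ \frac{d_2\cos\theta_2+k_2d_1}{\sin\theta_2}\right\}\le\frac{d_1+d_2}{M}.
\end{equation}
The choice $d_1=d_2=1$ shows that $c_2\le M$. The failure of $BF$ then gives
\begin{equation}\label{bf}
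\vartheta_1+\arctan k_1c_2>\arctan(M+c_2),\qquad c_1<h(c_2),
\end{equation}
and that of $GF$ gives $c_1+c_2>M$. Hence $c_2>0.92$, $\vartheta_2<47.4\dg$ and $\vartheta_2-\vartheta_1<16\dg$.

We use $BB$ to bound $k_2$ from below. Given $U_0\in(0,37\dg]$, put $Z=\arctan(k_2\tan U_0)$, and suppose that
\begin{equation}\label{inv}
\vartheta_2-\vartheta_1+Z<U_0,\qquad \vartheta_2+Z<68.5\dg .
\end{equation}
The equations for $BB$ send $\arctan u\in[-\vartheta_1,U_0]$ to $\arctan v\in[-\vartheta_2-Z,0]$, and send this interval back into the first. So the offsets of $BB$ lie in these ranges. If $u\ge0$, then $|u+v|\le\tan68.5\dg<M$. If $u<0$, then $|u+v|\le\tau_1+\tau_2<2.2$. Thus \eqref{inv} would make $BB$ succeed.

If $k_2\le1/2$, then \eqref{inv} holds with $U_0=37\dg$, since $Z<20.7\dg$. So $k_2>1/2$. Now \eqref{E} with $(d_1,d_2)=(1,0)$ gives $\cot\theta_1\le1/M$. Hence $\vartheta_1>34.4\dg$, $c_1<1.46$, $c_2>1.12$ and $\vartheta_2<41.8\dg$.

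With these bounds, if $k_2\le0.7$ then \eqref{inv} holds with $U_0=32\dg$, since $Z<23.7\dg$. So $k_2>0.7$. Finally, $c_1>M/2$ gives $\cos\theta_1>1/4$ and $\vartheta_1<37.8\dg$. Then \eqref{bf} gives $k_1c_2>0.75$, so $k_1>0.51$. For $d_1=d_2=1$, both terms on the left of \eqref{E} now exceed $0.78>2/M$. This contradiction ends the case analysis.

\subsection{The constant is sharp}

Glue a sphere with five cusps from three pairs of pants. The middle one is bounded by a cusp and two geodesics $\Gamma_1,\Gamma_2$ of length $2\log3$. The outer ones have two cusps each. Let $\lambda$ be a simple geodesic in the middle piece spiraling to $\Gamma_1$ and $\Gamma_2$. Choose the directions of spiraling so that the lifts $\tilde\Gamma_1,\tilde\Gamma_2$ asymptotic to $\tilde\lambda$ lie on the same side of it.

At the $i$th end, choose a half-plane coordinate $\zeta_i$ in which $\tilde\Gamma_i$ is the imaginary axis, and $\tilde\lambda$ lies to its left and ends at $0$. Scale it so that the outer pair of pants is the double of the region bounded by that axis, the circles $|z|=1$ and $|z|=3$, and the geodesic $(1,3)$. The points $3^n$ are then cusps, and the two primitive parabolics fixing $3^n$ send $\infty$ to $3^n(1\pm\frac12)$.

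A vertical geodesic ending at $3^n(1+t/2)$, with $0<|t|<1$, crosses its image under such a parabolic. A geodesic close to $\tilde\lambda$ whose endpoint has $\zeta_i<0$ crosses its image under $z\mapsto9z$. Since crossing is an open condition, simple geodesics converging to $\tilde\lambda$ have $\zeta_i\ge0$, and every finite limit of $3^k\zeta_i$ with $k\to\infty$ lies in
\[
U=\{0\}\cup\{3^n,\ \tfrac32\,3^n:\ n\in\mathbb Z\}.
\]
The set $U+U$ misses the interval $(2,\frac52)$.

Such a geodesic passes a given point $p_0\in\tilde\lambda$ at distance asymptotic to $\nu_1\zeta_1+\nu_2\zeta_2$, for constants $\nu_i>0$. Twisting along $\Gamma_i$ rescales $\nu_i$, so we can arrange that $\nu_1=\nu_2=\nu$ for any prescribed $\nu>0$.

The geodesic $\lambda_k$ with $\zeta_1=\zeta_2=3^{-k}$ is simple and joins two cusps. With these cusps it spans an embedded pair of pants. Normalize so that $\lambda_k$ is the imaginary axis, $\tilde\lambda$ is to its left, and the group of this pair of pants is generated by $z\mapsto z+t$ and $z\mapsto z/(tz+1)$. The points $1/t$ and $t$ have coordinates $\zeta_i\sim\frac32\,3^{-k}$ at the two ends. So $1/t\sim\frac12\nu3^{-k}$, and the point $i$ tends to $p_0$.

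Consider the geodesic $(\frac1{4t},4t)$, whose endpoints have $\zeta_i\sim\frac98\,3^{-k}$. Starting from the unit circle, it reaches its highest point after length $\log4t+o(1)$. After a further $\frac12\log\frac53+o(1)$, it meets one of its translates under $z\mapsto z+t$ for the first time at both parameters. Until then it stays outside the unit disks centered on $t\mathbb Z$.

By ping-pong and the symmetry $z\mapsto1/\bar z$, this half-arc and its mirror image form a simple open arc of length $2R_k$, where
\[
e^{R_k}\sim4t\sqrt{5/3}=2Mt .
\]
The ends of the arc lie on its interior. So it lies in the convex core of the pair of pants, and is simple in $X$.

Lifts of simple geodesics form a set of Hausdorff dimension zero in the space of geodesics \cite{BS}. So, given $\delta>0$, there is a point $p_1\in\tilde\lambda$ within $\delta$ of $p_0$ that lies on no other such lift. Let $q_k$ be the point of the arc nearest to $p_1$. It is the midpoint of a simple arc of length $2R_k-O(\delta)$, and its distance from $\tilde\lambda$ is $(\frac94+O(\delta))\nu3^{-k}$.

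Simple geodesics passing within $O(3^{-k})$ of $q_k$ must converge to $\tilde\lambda$. By the description of $U+U$, for large $k$ we get
\[
d(q_k,\BS)\ge\big(\tfrac14-O(\delta)\big)\nu3^{-k}=(M-O(\delta))\,e^{-R_k}.
\]
Using finitely many values of $\nu$ for each $\delta$, we conclude that $L(\varepsilon)\ge2\log(M/\varepsilon)-O(\delta)$ for all small $\varepsilon$. This completes the proof of Theorem \ref{main}.

\section{Measuring the Birman-Series set}

In this section $X$ is closed, and $C$ denotes universal constants that may change from line to line.

\subsection{Long simple arcs through every point}

We prove Theorem \ref{long}. Assume $\mu\le1/4$. Take $T$ large in terms of $\mu$, and let $L_0=100T$. Here $o(1)$ refers to $T\to\infty$. Balls of radius $25T$ are isometric to balls in $\Hyp$, and in particular $g\ge e^{20T}$.

\medskip\noindent{\it An averaging operator.}
Let $V$ be a maximal $1$-separated subset of $X$. Let $N(v)$ be the set of points of $V$ within $T+4$ of $v$, so that $|N(v)|\le Ce^T$. Define a symmetric operator on $\ell^2(V)$ by
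\[
Pf(v)=C_0e^{-T}\sum_{v'\in N(v)}f(v'),
\]
where the universal constant $C_0$ is chosen below. Call a set \emph{small} if it has at most $g/T$ points. For $f,f'\ge0$ with small supports, we claim that
\begin{equation}\label{mix}
\langle Pf,f'\rangle\le\eta\|f\|\,\|f'\|,\qquad\text{with }\eta=o(1).
\end{equation}

Indeed, integration over balls of radius $T+5$ multiplies an eigenfunction of eigenvalue $s(1-s)$ by $2\pi\int_0^{T+5}\varphi_s(t)\sinh t\,dt$, where
\[
\varphi_s(t)=\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos\phi)^{-s}\,d\phi
\]
(see \cite[Chapter 1]{Iw}). For nonconstant eigenfunctions we may take $\mu\le\operatorname{Re}s\le\frac12$. Jensen's inequality gives $|\varphi_s(t)|\le\varphi_{1/2}(t)^{2\mu}$, which tends to $0$. So the multiplier is $o(e^T)$. Now spread $f$ and $f'$ over the disjoint balls of radius $\frac12$ around $V$. The nonconstant eigenfunctions contribute $o(1)\|f\|\|f'\|$ to \eqref{mix}. The constants contribute at most $C\|f\|_1\|f'\|_1/g\le C\|f\|\|f'\|/T$. This proves the claim, and we may assume $10\eta\le\frac12$.

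We also need a consequence of thin triangles. If $d(v,v')=D$ and $r\le10T$, then the balls $B(v,T+4)$ and $B(v',r)$ meet within a ball of radius $(T+r-D)/2+C$. Hence
\begin{equation}\label{lens}
P\mathbf 1_{B(v',r)}(v)\le Ce^{(r-D-T)/2}.
\end{equation}

\medskip\noindent{\it A potential for obstacles.}
For $B\subset V$ with $|B|\le g/(100T)$, set
\[
f^0=0,\qquad f^{m+1}=\big(\mathbf 1_B+10Pf^m-\tfrac14\big)_+ .
\]
These functions increase with $m$ and with $B$. By induction, $\|f^m\|\le2\sqrt{|B|}$ and $f^m$ is supported on at most $64|B|$ points. Indeed, for every small subset $S$ of the support of $f^{m+1}$, \eqref{mix} gives
\[
\big\|(f^{m+1}+\tfrac14)\mathbf 1_S\big\|\le\sqrt{|B|}+\tfrac12\|f^m\|\le2\sqrt{|B|}.
\]
So $|S|\le64|B|$. As $64|B|+1\le g/T$, we may take $S$ to be the whole support.

The limit $f_B$ satisfies $f_B=(\mathbf 1_B+10Pf_B-\frac14)_+$. In particular,
\begin{equation}\label{safe}
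f_B(v)\le\tfrac14\quad\Longrightarrow\quad v\notin B\ \text{ and }\ Pf_B(v)\le\tfrac1{20}.
\end{equation}
Suppose that $B\subset B'$ are two such sets and $|B'\setminus B|\le Ce^T$. The difference $\Delta=f_{B'}-f_B$ satisfies $0\le\Delta\le\mathbf 1_{B'\setminus B}+10P\Delta$. So $\|\Delta\|\le Ce^{T/2}$ by \eqref{mix}. The function $P\mathbf 1_{\{v\}}$ has small support and norm at most $Ce^{-T/2}$. A second use of \eqref{mix} therefore gives
\begin{equation}\label{incr}
P\Delta(v)\le P\mathbf 1_{B'\setminus B}(v)+10\langle P\mathbf 1_{\{v\}},P\Delta\rangle\le P\mathbf 1_{B'\setminus B}(v)+C\eta .
\end{equation}

\medskip\noindent{\it Steering.}
Fix $p\in X$, and let $\gamma_\phi$ be the geodesic through $p$ in direction $\phi$. We choose directions $\phi_n$ with $|\phi_{n+1}-\phi_n|\le e^{-nT}$. Let $v_{\pm n}\in V$ be a nearest point to $\gamma_{\phi_n}(\pm nT)$. Consecutive points $v_i$ are at distance between $T-3$ and $T+3$.

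Suppose $\phi_{n+1}$ is chosen uniformly in its interval. Then each point $\gamma_{\phi_{n+1}}(\pm(n+1)T)$ is uniform on a circular arc of length at least $e^T/2$, contained in an embedded ball. A unit disk meets such an arc in bounded length. So, for a suitable $C_0$,
\begin{equation}\label{dom}
\mathbb E f(v_{\pm(n+1)})\le Pf(v_{\pm n})\qquad\text{for all }f\ge0 .
\end{equation}

Put $B_n=\bigcup_{|i|\le n-2}N(v_i)$. We maintain two conditions:
\begin{itemize}
\item[(a)] $v_j\notin N(v_i)$ whenever $|i|,|j|\le n$ and $|i-j|\ge2$;
\item[(b)] $f_{B_n}(v_{\pm n})\le\frac14$.
\end{itemize}
Both hold for $n=1$. Assume them for $n$, and choose $\phi_{n+1}$ at random.

The points $v_{\pm(n-1)}$ are at distance at least $T-3$ from both $v_n$ and $v_{-n}$. So \eqref{lens}, \eqref{safe} and \eqref{incr} give $Pf_{B_{n+1}}(v_{\pm n})\le\frac1{20}+o(1)$. By \eqref{dom} and Markov's inequality, (b) fails for $n+1$ with probability at most $\frac25+o(1)$.

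If (b) holds, then $v_{\pm(n+1)}\notin B_{n+1}$. So (a) can only fail for the index pairs
\[
(n+1,-n),\qquad(n,-n-1),\qquad(n+1,-n-1).
\]
Let $D=d(v_n,v_{-n})>T$. We may assume $D\le4T$, since otherwise none of these pairs can fail. If the last pair fails, the four-point inequality in $\Hyp$ gives
\[
d(v_{n+1},v_{-n})+d(v_n,v_{-n-1})\le D+T+C .
\]
So a failure of any of the three pairs makes one of these two distances at most $(D+T)/2+C$. By \eqref{lens} and \eqref{dom}, this has probability at most $Ce^{-T/2}$.

Hence some choice of $\phi_{n+1}$ preserves both conditions. We can continue while $Cne^T\le g/(100T)$, which is up to $n\ge c(T)g$.

Let $\gamma$ be the last geodesic obtained. Then $d(\gamma(iT),v_i)\le2$ for $|i|\le n$. By (a), $d(\gamma(iT),\gamma(jT))>T$ whenever $|i-j|\ge2$. So $\gamma(t)=\gamma(t')$ with $|t|,|t'|\le nT$ forces $|t-t'|\le2T$. As the systole exceeds $2T$, this gives $t=t'$, and Theorem \ref{long} is proved.

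\medskip
For a Weil--Petersson random surface, the probability that $\lambda_1\ge0.002$ tends to $1$ as $g\to\infty$ \cite{Mi}. The probability that the systole is at least $L_0$ tends to a positive limit \cite{MP}. So in every large genus some surface satisfies both conditions, and Theorems \ref{main} and \ref{long} give $\gap(X)\le e^{3-cg/2}$. Since $K_g\le\frac12\log3<1$ in every genus, the upper bound in Theorem \ref{gap} follows.

\subsection{A gap on every surface}

It remains to prove that $\gap(X)\ge e^{-Cg}$.

\medskip\noindent{\it Short geodesics.}
The collar of a simple closed geodesic of length $\ell$ has half-width $w$, where $\sinh w\sinh(\ell/2)=1$. A lift of a simple complete geodesic that enters a lifted collar must cross its core or be asymptotic to it; otherwise it crosses its own translate \cite[Section 2]{BP1}.

\begin{lemma}\label{thin}
There is $c_0>0$ with the following property. If two distinct lifted collars, of geodesics of length at most $\ell\le c_0$, are at distance $r\le\log(c_0/\ell)$, then $\gap(X)\ge\ell$.
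\end{lemma}

\begin{proof}
Put $D=e^{-r}$, so that $\ell\le c_0D$. Take the common perpendicular to be the imaginary axis, with the collars ending at $i$ and $iD$. The cores are the circles $|z|=e^w\ge1/\ell$ and $|z|=De^{-w'}\le D\ell$.

A simple geodesic passing within $c_0D$ of $D/4+2i$ enters the first collar. So one of its endpoints has modulus at least $1/\ell$, and the other is $D/4+O(c_0D)$. It therefore passes through a point $D/4+iD/2+O(c_0D)$. The distance $d$ from this point to the second core satisfies $\sinh d=(\frac5{16}+O(c_0))e^{w'}<\sinh w'$. So the geodesic enters the second collar, while both of its endpoints lie strictly outside the circle $|z|=De^{-w'}$. This is impossible, so $\gap(X)\ge c_0D\ge\ell$.
\end{proof}

If $\gap(X)<\ell\le c_0$, the collars of geodesics of length at most $\ell$ can therefore be widened by $\frac12\log(c_0/\ell)$ and remain embedded and disjoint. Each then has area at least $\ell^{-1/2}/C$. So there are at most $Cg\sqrt\ell$ such geodesics.

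We may assume $\gap(X)<c_1g^{-2}$, where $c_1$ is a small universal constant. Then the systole exceeds $c_1g^{-2}$. Summing over dyadic ranges, the lengths $\ell_i\le1$ of closed geodesics satisfy
\begin{equation}\label{sum}
\sum_i\big(1+\log^2\ell_i\big)\le Cg .
\end{equation}

\medskip\noindent{\it Counting.}
Let $V$ be a maximal $1$-separated subset of the dense set $X\setminus\BS$. Take a Delaunay triangulation with vertex set $V$, allowing loops and multiple edges. Its edges have length at most $2$.

Let $\iota$ be the minimum of $1$ and the injectivity radius. It changes by a bounded factor over bounded distances. Give each edge $e$ the weight $w_e=\iota^4$, evaluated at one of its endpoints. A unit disk in $\Hyp$ has at most $C\iota^{-2}$ lifted vertices within distance $2$ of it. So the lifted edges meeting it have total weight at most $C$.

The collar of the $i$th short geodesic contains at most $C(1+|\log\ell_i|)$ vertices. By Euler's formula in an annulus, the same bound holds for the edges it contains. The thick part contains $O(g)$ vertices. By \eqref{sum} and Euler's formula for $X$, there are $O(g)$ edges, and
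\[
\sum_e\log(1/w_e)\le Cg .
\]

Non-closed simple geodesics are dense in $\BS$, so we consider only these. Fix a unit disk $\mathcal D\subset\Hyp$. On each lift meeting $\mathcal D$, take a segment of length $2R$ centered in $\mathcal D$, and trim it to its first and last crossings with edges. Its numbers $n_e$ of crossings satisfy $\sum w_en_e\le CR$. For a small universal $t>0$, the number of such vectors $(n_e)$ is at most
\[
e^{tCR}\prod_e\big(1-e^{-tw_e}\big)^{-1}\le e^{R/2+Cg}.
\]

The segment is embedded in $X$, so the disjoint pieces it leaves in each triangle are determined by $(n_e)$ and the positions of its two ends. This determines the sequence of edges crossed. The lifted sequence is then determined by one crossing near the center, together with its lifted edge. Since $w_e\ge g^{-8}/C$, these extra data have at most $(Rg)^C$ values. Hence the number of possible pairs of first and last lifted edges is
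\[
N\le(Rg)^Ce^{R/2+Cg}.
\]

Segments sharing such a pair stay within $Ce^{-R}$ of each other in $\mathcal D$. So the concentric disk of radius $\frac12$ is covered by $N$ strips of width $C(e^{-R}+\gap(X))$. Comparing areas,
\[
1\le CN\big(e^{-R}+\gap(X)\big).
\]
Take $R$ to be a large enough universal multiple of $g$, so that $CNe^{-R}\le\frac12$. Then $\gap(X)\ge1/(2CN)\ge e^{-Cg}$, which completes the proof of Theorem \ref{gap}.

\end{document}
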